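\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\vR}{\mathsf{R}}
\newcommand{\vZ}{\mathsf{Z}}
\newcommand{\vT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title[Lang's inequality with an arbitrary constant]{Lang's inequality with an arbitrary constant for almost all elliptic curves over $\mathbb{F}_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11G05, 11G50, 14G05, 14J27}

\begin{document}

\begin{abstract}
Fix a finite field $\Fq$ of characteristic at least $5$, and order the elliptic curves over $\Fq(t)$ by their height $H$. We prove that on a density one set of curves, every non-torsion rational point has canonical height $\gg \log H (\log\log H)^{1/3}$. We also find the exact exponent of the exceptional set: for every $C \geq 1/12$, of the roughly $X^{5/6}$ curves of height at most $X$, only $X^{3/4+o(1)}$ carry a non-torsion point of canonical height at most $C\log X$.
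\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How large is the smallest non-torsion rational point on a typical elliptic curve? For an elliptic curve $E$ over a global field, let $\mu(E)$ be the least canonical height of such a point, with $\mu(E)=\infty$ if there is none. The worst case is the subject of a conjecture of Lang \cite[Page 92]{Lang}.

\begin{conj}[Lang]
There is $c>0$ such that $\mu(E) > c\log|\Delta_{\min}(E)|$ for all elliptic curves $E$ over $\mathbb{Q}$.
\end{conj}

Hindry and Silverman \cite{HS} deduced this from Szpiro's Conjecture, and proved it over function fields of characteristic zero. Le Boudec \cite{LB} took up the typical case. Ordering the curves over $\mathbb{Q}$ by their naive height $H$, he proved that $\mu(E)>c\log H(E)$ for almost all of them if $c<7/24$. He also predicted that the truth is far larger.

\begin{conj}[Le Boudec]
\label{ConjB}
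For every $\eps>0$, almost all elliptic curves of positive rank over $\mathbb{Q}$ satisfy $\mu(E)>H(E)^{1/12-\eps}$.
\end{conj}

Density one results have since been obtained by Laga and Thorne \cite{LT} for hyperelliptic Jacobians, and by Chan \cite{Chan} for curves with prescribed torsion. These lower bounds are again fixed multiples of $\log H$. The first qualitative step towards Conjecture~\ref{ConjB} is to show that $\mu(E)/\log H(E)$ tends to infinity along a set of density one. As far as we know, this has not been done for the family of all elliptic curves over any global field. We do it here over $\Fq(t)$.

From now on, $q$ is a fixed power of a prime $p\geq5$, and $K=\Fq(t)$. Let $\mathcal{F}$ be the family of the curves
\[
E_{A,B}:\quad y^2=x^3+Ax+B,
\]
where $A,B\in\Fq[t]$ are such that $\Delta=4A^3+27B^2\neq0$ and no irreducible $\pi$ satisfies both $\pi^4\mid A$ and $\pi^6\mid B$. We put
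\[
H(E_{A,B})=q^{\max\{3\deg A,\,2\deg B\}},\qquad \mathcal{F}(X)=\{E\in\mathcal{F}:H(E)\leq X\},
\]
so that $\#\mathcal{F}(X)\asymp X^{5/6}$. The Weil height $h$ of a rational function is $\log q$ times its degree as a map, and $\hat h(P)=\frac12\lim 4^{-n}h(x(2^nP))$. These normalizations match those of \cite{LB}.

\begin{theorem}
\label{Main}
There is $c>0$, depending only on $q$, such that
\[
\lim_{X\to\infty}\frac{\#\{E\in\mathcal{F}(X):\mu(E)>c\log H(E)\,(\log\log H(E))^{1/3}\}}{\#\mathcal{F}(X)}=1.
\]
\end{theorem}

(The finitely many curves with $H=1$ are ignored.) Thus Lang's inequality holds for almost all curves whatever the constant. This follows from a sharp estimate for
\[
\mathcal{N}(X,L)=\#\{E\in\mathcal{F}(X):\mu(E)\leq L\}.
\]

\begin{theorem}
\label{Count}
For $X$ large enough and $L\geq\frac1{12}\log X$, we have
\[
X^{3/4}\ll\mathcal{N}(X,L)\leq X^{3/4}\exp\left(O\left(\frac{L}{(\log L)^{1/3}}\right)\right),
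\]
with implied constants depending only on $q$. In particular, for every fixed $C\geq1/12$,
\[
\mathcal{N}(X,C\log X)=X^{3/4+o(1)}.
\]
\end{theorem}

The lower bound comes from the smallest integral points. Theorem~\ref{Count} says that allowing all points whose coordinates have size polynomial in $X$ does not raise the exponent. By comparison, the estimate \cite[Lemma 5]{LB} over $\mathbb{Q}$ becomes trivial at $C=7/24$.

Geometrically, $\mathcal{N}(q^{12d},L)$ counts $\Fq$-points on Noether--Lefschetz loci in a space of elliptic surfaces of dimension about $10d$. Over $\mathbb{C}$, these loci have dimension about $9d$ (see Cox \cite{Cox}), which explains the exponent $3/4$. There are two obstacles to turning this into a proof. The first is that B\'ezout's Theorem only gives a bound exponential in $d$ for the degree of the loci, so a dimension count is useless unless $q$ is large in terms of $C$. The second is that in characteristic $p$ the infinitesimal argument for the codimension fails for some sections, such as those divisible by $p$.

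Let us describe the steps of the proof. We first discard $O(X^{3/4})$ curves and parametrize rational points by the solutions of
\[
\eta^2=\xi^3+A\xi z^4+Bz^6.
\]
We then bound the number of solutions of a polynomial system over $\Fq[t]$ in terms of the dimension of their tangent spaces. All the Hasse derivatives of a solution satisfy linear equations with the same matrix. For a rigid solution, the $j$-th derivative contributes a gain of order $1/j$ to the construction of an auxiliary polynomial. Since the harmonic series diverges, these gains outweigh the height of the solution. It follows that few derivatives are algebraically independent, and in characteristic $p$ this limits the number of solutions.

The use of the harmonic series is borrowed from the theory of jet differentials of Green and Griffiths \cite{GG} and Demailly \cite{Dem}. Jets in characteristic $p$ were used to count points by Buium and Voloch \cite{BV2}, and our treatment of multiplicities follows \cite{DKSS}. A count of independent Hasse derivatives also appears in the recent work of Bag, Baier, Chakraborty and Lynch \cite{BBCL} on the large sieve.

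The last step handles the solutions whose tangent space is too large. We count them together with their destabilizing subbundle. The tangent space of this enlarged problem turns out to be controlled by the Manin map, whose kernel is $pE(K)$ (see Voloch \cite{Vol} and Buium and Voloch \cite{BV1}). A smallest non-torsion point never lies in this kernel.

We finish by saying what is not proved. The method depends on differentiation in $t$ and gives nothing over $\mathbb{Q}$, and our lower bound is still far from a power of $H$. Also, the density in Theorem~\ref{Main} is taken among all curves. Theorem~\ref{Count} gives the same conclusion among curves of positive rank as soon as these number $\gg X^{3/4+\delta}$ for some $\delta>0$. Half of all curves should have positive rank, but we do not prove such a lower bound.

\section{Preliminaries}

We extend $\deg$ to $K$ by $\deg(a/b)=\deg a-\deg b$, with $\deg0=-\infty$. The degree of a vector or a matrix is the largest degree of an entry. Polynomials of degree at most $k$ are identified with the sections of $\OO(k)$ on $\mathbb{P}^1$. All implied constants may depend on $q$.

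\subsection{Removing degenerate curves and parametrizing points}

Let $d\geq1$. For $A\in H^0(\OO(4d))$ and $B\in H^0(\OO(6d))$, we put
\[
W=2AB'-3A'B,
\]
where the prime denotes $\D/\D t$. If $W\neq0$ then $AB\Delta\neq0$ and $j(E_{A,B})\notin K^p$. In this case we let $\mathfrak{g}$ be the divisor of common zeros of $A$ and $B$ on $\mathbb{P}^1$, counted with multiplicity. We call $(A,B)$ \emph{good} if $W\neq0$ and $\deg\mathfrak{g}\leq d$.

\begin{lemma}
\label{Good}
There are $O(q^{6d})$ pairs with $W=0$, and $O(q^{9d})$ pairs which are not good.
\end{lemma}

\begin{proof}
There are $O(q^{6d})$ pairs with $A=0$. For fixed $A\neq0$, the solutions $B$ of $W=0$ form a vector space. The quotient of two nonzero solutions has derivative zero, so their degrees are congruent modulo $p$, and the space has dimension at most $6d/p+1$. This proves the first claim. There are $O(q^g)$ effective divisors of degree $g$, and each divides $O(q^{10d-2g})$ pairs with $AB\neq0$. Summing over $g>d$ proves the second.
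\end{proof}

Let $P=(x,y)\in E_{A,B}(K)$ be a non-torsion point. View $x$ and $y$ as rational sections of $\OO(2d)$ and $\OO(3d)$. Their polar divisors are twice and three times one effective divisor, whose degree we call $m=m(P)$. Hence $P=(\xi/z^2,\eta/z^3)$, where $\bx=(A,B,\xi,\eta,z)$ is a zero of
\begin{equation}
\label{Phi}
\Phi=\eta^2-\xi^3-A\xi z^4-Bz^6
\end{equation}
whose coordinates are sections of the bundles $\OO(d_i)$ with
\begin{equation}
\label{Degrees}
(d_1,\dots,d_5)=(4d,\ 6d,\ 2d+2m,\ 3d+3m,\ m),
\end{equation}
and where $\xi$ and $z$ have no common zero on $\mathbb{P}^1$.

\begin{lemma}
\label{Heights}
We have $m(P)-3d\leq\hat h(P)/\log q\leq m(P)+d$.
\end{lemma}

\begin{proof}
The duplication formula writes $x(2P)$ with denominator $4z^2\eta^2$, a section of $\OO(8m+6d)$. The common zeros of the numerator and the denominator are bounded by the divisor of the resultant, which is a constant times $\Delta^2$ and has degree $24d$. Thus $4m(P)-9d\leq m(2P)\leq4m(P)+3d$. We conclude by iterating, since $h(x(P))=2m(P)\log q+O(d)$.
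\end{proof}

\subsection{An auxiliary polynomial}

In this subsection, $Y_1,\dots,Y_N$ are variables, with $N\geq2$. They carry positive integer weights $w_1\leq\dots\leq w_N$ such that $w_i\asymp i$. For each $i$, let $G_i\in K[Y_1,\dots,Y_N]$ have weighted degree less than $w_i$, so that it involves only earlier variables. Let $s,e,M\geq1$ be integers with $s=O(1)$. We let $\Sigma$ be the set of $y\in\Fq[t]^N$ such that
\[
\deg(y_i+G_i(y))\leq
\begin{cases}
Me&\text{if } i\leq s,\\
-e&\text{if } i>s.
\end{cases}
\]

Given a nonzero polynomial $f$, put $f_N=f$ and let $f_{i-1}$ be the leading coefficient of $f_i$ as a polynomial in $Y_i$. Let $\kappa_i(y)$ be the order of vanishing of $f_i$ at $(y_1,\dots,y_i)$, so $\kappa_0(y)=0$, and define
\[
I(y)=\{1\leq i\leq N:\kappa_i(y)\leq\kappa_{i-1}(y)\}.
\]

\begin{lemma}
\label{Aux}
There is a nonzero $f\in\Fq[t][Y_1,\dots,Y_N]$, of degree $O(N^4)$ in the $Y_i$, such that every $y\in\Sigma$ satisfies
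\[
\sum_{i\in I(y)}\frac1i\ll(M\log N)^{1/2}.
\]
The implied constants do not depend on $e$, $M$, $N$ or the $G_i$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large and that $M\leq\log N$, as otherwise $f=1$ will do. We put
\[
b=N^3,\qquad S=\sum_i\frac1{w_i}\ll\log N,\qquad\lambda=\left(\frac M{\log N}\right)^{1/2},
\]
and we let $\Omega$ be the set of $m\in\mathbb{Z}_{\geq0}^N$ with $\sum w_i(m_i+1)\leq(N+1)b$. For $m\in\mathbb{Z}_{\geq0}^N$, we write
\[
|m|=\sum_im_i,\qquad\phi(m)=\sum_{i>s}m_i-M\sum_{i\leq s}m_i,\qquad S(m)=\sum_{w_im_i<\lambda b}\frac1{w_i}.
\]

\emph{Step 1: typical exponents.} The cubes $m+[0,1)^N$, for $m\in\Omega$, lie in the simplex $\{u\geq0:\sum w_iu_i\leq(N+1)b\}$. As $\sum w_i\ll N^2$, they fill a proportion at least $(1-O(N^{-2}))^N\geq1/2$ of it. If $u$ is uniformly distributed in this simplex, the variables $\theta_i=w_iu_i/b$ have mean $1$, variance $N/(N+2)$ and covariances $-1/(N+2)$. Hence $\sum c_i\theta_i$ has variance at most $\sum c_i^2$. Moreover $\theta_i<2\lambda$ with probability at most $2\lambda$. Writing $\mathbb{E}$ for the average over $\Omega$, we obtain
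\begin{equation}
\label{Moments}
\mathbb{E}(|m|-bS)^2\ll b^2,\qquad\mathbb{E}\,S(m)\ll\lambda\log N,\qquad\mathbb{E}(\phi(m)-bS)^2\leq R^2,
\end{equation}
where $R=c_0Mb$ for some constant $c_0\geq1$. Put $\gamma=bS-2R$. Then
\[
\mathbb{E}(\phi(m)-\gamma)\geq R,\qquad\mathbb{E}(\phi(m)-\gamma)^2\leq9R^2.
\]

\emph{Step 2: choice of $f$.} Put $\tilde Y_i=Y_i+G_i$. We order monomials lexicographically, with later variables dominating. The leading term of $\tilde Y^m$ is $Y^m$, and no term has larger weight. So $(Y^m)_{m\in\Omega}$ and $(\tilde Y^m)_{m\in\Omega}$ are bases of one $K$-vector space, related by a unipotent matrix. Let $\mathcal{V}$ be the set of polynomials
\[
f=\sum_{m\in\Omega}c_m\tilde Y^m\in\Fq[t][Y_1,\dots,Y_N]\quad\text{with}\quad c_m\in K,\quad\deg c_m\leq(\phi(m)-\gamma)e.
\]
Minkowski's Theorem over $\Fq[t]$, that is, Riemann--Roch on $\mathbb{P}^1$, gives
\[
\dim_{\Fq}\mathcal{V}\geq\sum_{m\in\Omega}\big(\lfloor(\phi(m)-\gamma)e\rfloor+1\big)\geq Re\,\#\Omega.
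\]
Let $\Omega'$ be the set of leading exponents of nonzero elements of $\mathcal{V}$. The leading coefficient is the same in both bases, so it belongs to $\Fq[t]$. Filtering $\mathcal{V}$ by leading exponents and using the Cauchy--Schwarz inequality, we get
\[
\dim_{\Fq}\mathcal{V}\leq\sum_{m\in\Omega'}\big(|\phi(m)-\gamma|e+1\big)\leq4Re\,(\#\Omega\,\#\Omega')^{1/2}.
\]
Hence $\#\Omega'\geq\#\Omega/16$. By \eqref{Moments} and Markov's inequality, we can therefore fix a nonzero $f\in\mathcal{V}$ whose leading exponent $m$ satisfies
\begin{equation}
\label{Typical}
|m|\leq bS+O(b),\qquad S(m)\ll\lambda\log N.
\end{equation}

\emph{Step 3: vanishing.} Let $y\in\Sigma$ and $\tilde y_i=y_i+G_i(y)$. We have $\deg\tilde y^\nu\leq-\phi(\nu)e$ for every exponent $\nu$. So in the expansion of $f$ in powers of $\tilde Y-\tilde y$, the coefficient of index $\nu$ has degree at most $(\phi(\nu)-\gamma)e$. Among the indices of least total degree which occur, let $\nu$ be the largest. The linear part of the substitution $Y-y\mapsto\tilde Y-\tilde y$ is unipotent and triangular. Hence this coefficient is also that of $(Y-y)^\nu$ in the expansion in powers of $Y-y$, and so it is a nonzero element of $\Fq[t]$. It follows that
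\[
\kappa_N(y)=|\nu|\geq\phi(\nu)\geq\gamma.
\]
On the other hand, $f_{i-1}$ is the coefficient of $(Y_i-y_i)^{m_i}$ in $f_i$, so $\kappa_i(y)\leq\kappa_{i-1}(y)+m_i$. Thus $\gamma\leq\sum_{i\notin I(y)}m_i$, and \eqref{Typical} gives $\sum_{i\in I(y)}m_i\ll Mb$. Finally,
\[
\sum_{i\in I(y)}\frac1{w_i}\leq S(m)+\frac1{\lambda b}\sum_{i\in I(y)}m_i\ll\lambda\log N+\frac M\lambda\ll(M\log N)^{1/2}.\qedhere
\]
\end{proof}

\subsection{On the number of solutions with a small tangent space}

Fix integers $n,r,D\geq1$. Let $L\geq3$ and put
\[
e=\left\lceil L/(\log L)^{1/3}\right\rceil.
\]
Let $F=(F_1,\dots,F_r)$ consist of polynomials of degree at most $D$ in $n$ variables, whose coefficients are elements of $\Fq[t]$ of degree $O(L)$. Let $d_1,\dots,d_n$ be integers, of either sign, which are $O(L)$. For $v\in K^n$ we put
\[
\|v\|=\max_i(\deg v_i-d_i).
\]
A \emph{solution} is a vector $x\in\Fq[t]^n$ with $F(x)=0$ and $\|x\|\leq0$. We write $J(x)$ for the Jacobian matrix of $F$ at $x$, and we set
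\[
\Lambda(x)=\{v\in\Fq[t]^n:J(x)v=0\},\qquad\tau(x)=\dim_{\Fq}\{v\in\Lambda(x):\|v\|\leq0\}.
\]

By reduction theory (see \cite[Section 1]{Len}), $\Lambda(x)$ has a basis $v_1,\dots,v_\rho$, ordered by increasing norm, such that
\begin{equation}
\label{Reduced}
\Big\|\sum_ag_av_a\Big\|=\max_a(\deg g_a+\|v_a\|)\qquad(g_a\in K).
\end{equation}
Cramer's rule provides $\rho$ independent vectors of degree $O(L)$ in $\Lambda(x)$, so the $v_a$ have degree $O(L)$. Since $\Lambda(x)$ is saturated, they are the first columns of a matrix $V\in\mathrm{GL}_n(\Fq[t])$ of degree $O(L)$. To see this, complete them by standard vectors to a basis of $K^n$, take a basis of $\Fq[t]^n$ which is triangular with respect to it, and reduce the off-diagonal coefficients modulo $\Fq[t]$.

We call a solution $x$ \emph{rigid} if $\|v\|>e$ for every nonzero $v\in\Lambda(x)$.

\begin{lemma}
\label{Rigid}
The number of rigid solutions is at most $q^{O(e)}$.
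\end{lemma}

\begin{proof}
We may assume that $L$ is large. Let $x$ be a rigid solution and $J=J(x)$.

\emph{Step 1: small linear forms.} By \eqref{Reduced}, there are $\rho$ coordinates such that restriction to them is an isometry from $\ker J\subset K^n$ onto $K^\rho$. This gives a projection $\Pi$ of $K^n$ onto $\ker J$ with $\|\Pi v\|\leq\|v\|$. If $\|v\|\leq0$, then \eqref{Reduced} and rigidity show that $\deg(V^{-1}\Pi v)\leq-e$. The matrix $V^{-1}(1-\Pi)$ vanishes on $\ker J$. By Cramer's rule it equals $Q_0J$, where $Q_0$ has entries in $K$ and degree at most $O(L)$. Truncating the expansion of $Q_0$ in powers of $1/t$, we obtain an $n\times r$ matrix $Q$ over $\Fq[t]$, of degree $O(L)$, such that
\begin{equation}
\label{Small}
\deg\big(V^{-1}v-t^{-L_0}QJv\big)\leq-e\quad\text{whenever }\|v\|\leq0.
\end{equation}
Here $L_0=O(L)$ is an integer which can be chosen independently of $x$.

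\emph{Step 2: derivatives.} Define the Hasse derivatives of $x$ by $x(t+\eps)=\sum_jx^{(j)}\eps^j$. We have $\|x^{(j)}\|\leq0$. For $j\geq1$, the coefficient of $\eps^j$ in the identity $F(t+\eps,x(t+\eps))=0$ reads
\[
Jx^{(j)}+R_j(x,x^{(1)},\dots,x^{(j-1)})=0,
\]
where $R_j$ depends only on $F$ and has degree at most $D$. Put $z_j=V^{-1}x^{(j)}\in\Fq[t]^n$. Then \eqref{Small} gives
\begin{equation}
\label{Jets}
\deg\big(z_j+t^{-L_0}QR_j(x,Vz_1,\dots,Vz_{j-1})\big)\leq-e.
\end{equation}

We now treat the $s=n+n^2+nr$ entries of $x$, $V$ and $Q$ as variables of weight $1$, and the entries of $z_j$ as variables of weight $(D+2)(2j-1)$. In a monomial of $R_j$, the orders $j_1,\dots,j_i\geq1$ of the derivatives satisfy $j_l<j$ and $\sum j_l\leq j$, so $\sum(2j_l-1)\leq2j-2$. The second term in \eqref{Jets} therefore has weighted degree at most
\[
D+1+(D+2)(2j-2)<(D+2)(2j-1).
\]
Let $\ell$ be maximal with $p^\ell\leq L^{1/4}$, and put $N_k=s+n(p^k-1)$ and $N=N_\ell$. We have shown that
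\[
y=(x,V,Q,z_1,\dots,z_{p^\ell-1})
\]
lies in a set $\Sigma$ as in Lemma~\ref{Aux}, with $G_i=0$ for $i\leq s$ and $M\ll(\log L)^{1/3}$. This set does not depend on $x$. Let $f$ be the polynomial given by that lemma. We have
\[
\sum_{k=1}^\ell p^{-k}\,\#(I(y)\cap[1,N_k])\ll\sum_{i\in I(y)}\frac1i\ll(\log L)^{2/3}.
\]
Since $\ell\gg\log L$, there is $k\leq\ell$ such that $I=I(y)\cap[1,N_k]$ satisfies
\begin{equation}
\label{Few}
\#I\ll p^ke/L.
\end{equation}

\emph{Step 3: counting.} Let $i\leq N_k$ with $i\notin I$. As $\kappa_i(y)>\kappa_{i-1}(y)$, there is a Hasse derivative $\partial_i$ in the variables $Y_1,\dots,Y_{i-1}$, of order $\kappa_{i-1}(y)$, such that
\begin{equation}
\label{Strata}
\partial_if_i(y)=0,\qquad\partial_if_{i-1}(y)\neq0.
\end{equation}
There are at most $\exp(O(N^3))$ possibilities for $k$, $I$ and the $\partial_i$, and we fix one of them. The conditions \eqref{Strata} define a locally closed subset $\mathcal{Z}$ of $\mathbb{A}^{N_k}$ over $\overline K$. Since $\partial_if_{i-1}$ is the leading coefficient of $\partial_if_i$ in $Y_i$, the projection of $\mathcal{Z}$ to the coordinates in $I$ has finite fibres. Thus $\dim\mathcal{Z}\leq\#I$.

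Write $x=\sum_{l<p^k}t^lu_l$ with $u_l\in\Fq[t^{p^k}]^n$. For $j<p^k$ we have
\[
x^{(j)}=\sum_{j\leq l<p^k}\binom ljt^{l-j}u_l.
\]
This system is unipotent, and $x^{(j)}=Vz_j$ for $j\geq1$. So $(u_l)_l$ lies in the image of $\mathcal{Z}$ under a fixed polynomial map of degree $2$. The closure of this image has dimension at most $\#I$. By B\'ezout's inequality, the degrees of its components add up to at most $\exp(O(N^2))$.

An affine variety of dimension $\delta$ and degree $D_0$ has at most $D_0(\#\mathcal{S})^\delta$ points with all coordinates in a given finite set $\mathcal{S}$, as one sees by slicing with coordinate hyperplanes. The entries of the $u_l$ are polynomials in $t^{p^k}$ of degree $O(L)$ in $t$, so we can take $\#\mathcal{S}=q^{O(L/p^k)}$. By \eqref{Few}, the number of rigid solutions is at most $\exp(O(N^3))q^{O(e)}$. This suffices, because $N^3\ll L^{3/4}\ll e$.
\end{proof}

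\begin{lemma}
\label{Tangent}
For $\tau\geq0$, the number of solutions with $\tau(x)\leq\tau$ is at most $q^{\tau+O(e)}$.
\end{lemma}

\begin{proof}
Let $x$ be such a solution. By \eqref{Reduced}, we have $\tau(x)=\sum_a\max\{0,1-\|v_a\|\}$. Choose distinct indices $i_1,\dots,i_\rho$ such that, for every $l$, the minor of $v_1,\dots,v_l$ in the coordinates $i_1,\dots,i_l$ is nonzero. Choose an irreducible $\pi$ of degree $O(\log L)$ dividing none of these minors. Let $k_a\geq0$ be minimal with $k_a\deg\pi>e-\|v_a\|$. Then $k_1\geq\dots\geq k_\rho$ and
\[
\sum_ak_a\deg\pi\leq\tau+O(e).
\]
Suppose that $v\in\Lambda(x)$ has $\|v\|\leq e$, and that $\pi^{k_a}$ divides its $i_a$-th coordinate for all $a$. We claim that $v=0$. If not, write $v=\sum_{a\leq l}g_av_a$ with $g_l\neq0$. The first $l$ divisibility conditions give $\pi^{k_l}\mid g_l$. But $\deg g_l\leq e-\|v_l\|<k_l\deg\pi$, which is a contradiction.

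There are $L^{O(1)}$ possibilities for $\pi$, the $i_a$ and the $k_a$. There are then at most $q^{\tau+O(e)}$ possibilities for the remainders $r_a$ of the $x_{i_a}$ modulo $\pi^{k_a}$. Fix all of these, substitute $x_{i_a}=r_a+\pi^{k_a}\tilde x_{i_a}$, and lower $d_{i_a}$ by $k_a\deg\pi$. The new system again has all degrees $O(L)$, and by the claim $x$ becomes a rigid solution of it. Lemma~\ref{Rigid} completes the proof.
\end{proof}

\subsection{The Manin map and its poles}

Let $\mathcal{W}$ be the total space of the family of projective cubics $y^2=x^3+Ax+B$ over the $(A,B)$-plane. It is a smooth threefold. The complement $U_0$ of the zero section is the affine space with coordinates $(x,y,A)$. On it we consider the vector fields
\begin{align*}
\vE&=2x\partial_x+3y\partial_y+4A\partial_A,\\
\vR&=(2x^2+4A/3)\partial_x+3xy\partial_y+6B\partial_A,\\
\vZ&=2y\partial_x+(3x^2+A)\partial_y,
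\end{align*}
which are classical in the theory of the Weierstrass $\wp$-function. They send $B$ to $6B$, $-4A^2/3$ and $0$ respectively, and their determinant is a nonzero constant times $\Delta$. Let $(\alpha,\beta,\omega)$ be the basis of rational $1$-forms dual to $(\vE,\vR,\vZ)$, and put
\[
\chi=-x\omega-y\beta.
\]
For the action $(x,y,A)\mapsto(\lambda^2x,\lambda^3y,\lambda^4A)$, which is generated by $\vE$, the forms $\alpha$, $\beta$, $\omega$, $\chi$ have weights $0$, $-2$, $-1$, $1$.

We need a second chart. Let $U_1$ be the union of the zero section and of $\{xy\neq0\}$. Put $s_0=0$ and $s_1=y/x$, and for $i\in\{0,1\}$ define
\[
\vR_i=\vR-s_i\vZ,\quad\omega_i=\omega+s_i\beta,\quad\chi_i=\chi+\D s_i-s_i\alpha,\quad\mathcal{Q}_i=\Delta(\alpha\omega_i+\beta\chi_i).
\]
Thus $(\alpha,\beta,\omega_i)$ is dual to $(\vE,\vR_i,\vZ)$, and $\mathcal{Q}_i$ is a quadratic form on tangent vectors.

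\begin{lemma}
\label{Poles}
On $U_i$, the fields $\vE$, $\vR_i$, $\vZ$ are regular and their determinant is a unit times $\Delta$. Moreover $\chi_i(\vE)=0$, and $\mathcal{Q}_i$ is regular on $U_i$.
\end{lemma}

\begin{proof}
We have
\[
\vE s_1=s_1,\qquad\vR s_1=y-\frac{4Ay}{3x^2},\qquad\vZ s_1=x-\frac Ax-\frac{2B}{x^2}.
\]
The first assertion follows on using the coordinates $(1/s_1,A,B)$ near the zero section. We also get
\[
\chi_1=-\frac{4Ay}{3x^2}\beta-\left(\frac Ax+\frac{2B}{x^2}\right)(\omega_1-s_1\beta).
\]
So for both values of $i$, the form $\chi_i$ is a combination of $\beta$ and $\omega_i$ with coefficients regular on $U_i$. Hence $\chi_i(\vE)=0$, and $\mathcal{Q}_i$ is regular on $U_i$ away from $\Delta=0$.

As $\mathcal{W}$ is smooth, it remains to check regularity at the generic point of the reduced irreducible divisor $\Delta=0$. Since $\mathcal{Q}_1=\mathcal{Q}_0+\Delta\beta\,\D s_1$, we may take $i=0$. On this divisor, write $A=-3c^2$ and $B=2c^3$, so that $y^2=(x-c)^2(x+2c)$. Up to scaling, the only relation between our vector fields is then
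\[
c\vE+\vR-\frac y{x-c}\vZ=0.
\]
The regular forms $(\Delta\alpha,\Delta\beta,\Delta\omega)$ are therefore congruent to $(c,1,-y/(x-c))\,\Delta\beta$ modulo $\Delta$. Hence
\[
\Delta\mathcal{Q}_0\equiv\left(-\frac{cy}{x-c}+\frac{xy}{x-c}-y\right)(\Delta\beta)^2\equiv0\pmod\Delta.\qedhere
\]
\end{proof}

Now let $A,B\in\Fq[t]$ satisfy $W\neq0$, and let $P=(a,b)\in E_{A,B}(K)$ with $b\neq0$. Then $\sigma=(a,b,A)$ is a $K$-point of $U_0$. Its derivative $\sigma'$ is a tangent vector with $\beta(\sigma')=-3W/(2\Delta)\neq0$. We define
\begin{equation}
\label{Zeta}
\zeta=-\frac{\omega(\sigma')}{\beta(\sigma')},\qquad\MM(P)=\zeta'-\alpha(\sigma')\zeta+\chi(\sigma').
\end{equation}
This is a form of the Manin map. The next lemma is the theorem of the kernel of \cite{Vol,BV1}. We prove it for our normalization.

\begin{lemma}
\label{Kernel}
If $\MM(P)=0$ then $P\in pE_{A,B}(K)$.
\end{lemma}

\begin{proof}
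Put $E=E_{A,B}$, $u=\alpha(\sigma')$, $v=\beta(\sigma')$ and $r(x)=2ux+v(2x^2+4A/3)$. Then $a'=r(a)-2v\zeta b$. We work with differentials of the field $K(E)$ over $\Fq$. The form $\varpi=(\D x-r(x)\D t)/y$ satisfies
\[
(3x^2+A)\varpi=2\,\D y-6(u+vx)y\,\D t,
\]
so it is regular away from the origin $O$ of $E$. It has a simple pole at $O$, because $v\neq0$. Consider
\[
\Theta=\left(\frac b{x-a}+\zeta\right)\varpi+\frac{2v\zeta y}{x-a}\,\D t.
\]
This form is odd under $[-1]$ and regular away from $\pm P$ and $O$. At $\pm P$ it differs from $\pm\D(x-a)/(x-a)$ by a regular form. Expanding in powers of $1/x$, we find
\[
\Theta=\big(\zeta+O(1/x)\big)\frac{\D x}y+\big(2(va\zeta-vb-u\zeta)x+O(1)\big)\frac{\D t}y,
\]
so $\Theta$ is regular at $O$. Therefore $\D\Theta$ is regular on $E$, and is an element of $K$ times $\D t\wedge\D x/y$. The expansion shows that this element is $\zeta'-u\zeta+va\zeta-vb=\MM(P)$.

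Suppose that it vanishes, and let $\mathcal{C}$ be the Cartier operator. Then $\mathcal{C}\Theta-\Theta$ is odd and regular on $E$. Any such form can be written $c\varpi+g\,\D t$, where $c\in K$ and $g$ has at worst a simple pole at $O$ and no other pole. Thus $g$ is constant, hence zero as it is odd, and then $c=0$. So $\mathcal{C}\Theta=\Theta$, and by Cartier's Theorem $\Theta=\D g_0/g_0$ for some $g_0\in K(E)^\times$. Comparing residues, the divisor of $g_0$ is congruent to $(P)-(-P)$ modulo $p$. Hence $2P\in pE(K)$, and $p$ is odd.
\end{proof}

\subsection{On the number of points which are not divisible by $p$}

Fix $d\geq1$ and $m\geq0$. We call a zero $\bx$ of \eqref{Phi}, with degrees bounded by \eqref{Degrees}, \emph{admissible} if the following conditions hold:
\begin{itemize}
\item the pair $(A,B)$ is good;
\item we have $z\neq0$, and $\xi$ and $z$ have no common zero on $\mathbb{P}^1$;
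\item the point $P=(\xi/z^2,\eta/z^3)$ is non-torsion and is not in $pE_{A,B}(K)$.
\end{itemize}
For such $\bx$, we define
\[
\TT=\ker\Big(\D\Phi(\bx):\bigoplus_i\OO(d_i)\to\OO(6d+6m)\Big).
\]
The map is surjective, since $z^6$ and $2\eta$ have no common zero. So $\TT$ is a vector bundle of rank $4$ and degree $9d$, and $\tau(\bx)=h^0(\TT)$. Note that this degree does not depend on $m$. Write $\TT\simeq\bigoplus_i\OO(a_i)$ with $a_1\geq\dots\geq a_4$. The bundle $\TT$ has the three global sections
\begin{equation}
\label{Sections}
\mathbf{s}=(0,0,2\xi,3\eta,z),\qquad\mathbf{e}=(4A,6B,2\xi,3\eta,0),\qquad\bx',
\end{equation}
which are linearly independent over $K$ because $Wz\neq0$. Hence $a_3\geq0$.

We call $\bx$ \emph{obstructed} if $a_4<0$. In this case let $\TT^+=\OO(a_1)\oplus\OO(a_2)\oplus\OO(a_3)$ be the subbundle of $\TT$ generated by its global sections. Each $\delta\in H^0(\TT)$ gives a zero $\bx_\eps=\bx+\eps\delta$ of $\Phi$ over $\Fq[\eps]$, where $\eps^2=0$, and a corresponding bundle $\TT_\eps$. We let $\mathcal{D}(\bx)$ be the vector space of those $\delta$ for which the inclusion $\TT^+\to\TT$ extends to a map $\TT^+[\eps]\to\TT_\eps$.

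\begin{lemma}
\label{Second}
If $\bx$ is admissible and obstructed, then $\dim\mathcal{D}(\bx)\leq5d+1$.
\end{lemma}

\begin{proof}
Let $\delta\in\mathcal{D}(\bx)$. The quotient of $\TT_\eps$ by $\TT^+[\eps]$ is a line bundle deforming $\OO(a_4)$, and all such deformations on $\mathbb{P}^1$ are trivial. So the projection $\varphi:\TT\to\OO(a_4)$ extends to $\varphi_\eps:\TT_\eps\to\OO(a_4)[\eps]$. Since $a_4<0$, the map $\varphi_\eps$ kills the sections \eqref{Sections} formed from $\bx_\eps$. For the same reason, $\varphi(\delta)=0$.

The variety $\{\Phi=0,\ (\xi,z)\neq(0,0)\}$ is a $\mathbb{G}_m$-torsor over $\mathcal{W}$, and $\mathbf{s}$ generates the action. So, once $\OO(1)$ is trivialized on an open subset of $\mathbb{P}^1$, the vector $\bx_\eps$ defines there a map $\sigma_\eps$ to $\mathcal{W}$, and $\varphi_\eps$ becomes a nowhere vanishing covector along $\sigma_\eps$. We keep the letter $\delta$ for the induced tangent vector to $\mathcal{W}$.

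Let $\zeta_\eps=\zeta+\eps\dot\zeta$ be obtained from $\sigma_\eps$ by \eqref{Zeta}. The covector $\varphi_\eps$ kills $\vE$ and $\sigma_\eps'$, so
\begin{equation}
\label{Covector}
\varphi_\eps=\psi_\eps\cdot(\omega+\zeta_\eps\beta),\qquad\text{where }\psi_\eps=\varphi_\eps(\vZ).
\end{equation}
We define
\[
\MM_\delta=\dot\zeta-\alpha(\delta)\zeta+\chi(\delta),
\]
which is linear in $\delta$. A change of trivialization acts through the weights described before Lemma~\ref{Poles}. Hence $\MM_\delta$ is a rational section of $\OO(d)$, and $\psi=\varphi(\vZ)$ is a nonzero global section of $\OO(d+a_4)$.

\emph{Step 1: the poles of $\psi^2\MM_\delta$ are bounded by $\mathfrak{g}$.} We work in the local ring of a closed point of $\mathbb{P}^1$, with uniformizer $\pi$. Choose $i$ such that $\sigma$ sends this point into $U_i$. Write $\zeta_\eps-s_i(\sigma_\eps)=\zeta_i+\eps\dot\zeta_i$. Then
\[
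\MM_\delta=\dot\zeta_i+\Gamma(\delta),\qquad\text{where }\Gamma=\chi_i-\zeta_i\alpha.
\]
By \eqref{Covector}, we have $\zeta_i+\eps\dot\zeta_i=\varphi_\eps(\vR_i)/\psi_\eps$, a quotient of two regular functions. So $\psi\zeta_i$ and $\psi^2\dot\zeta_i$ are regular.

Write $\vE=\pi^k\vE_0$ along $\sigma$, with $\vE_0$ primitive. Since $\vE A=4A$ and $\vE B=6B$, the integer $k$ is at most the multiplicity of our point in $\mathfrak{g}$. Complete $\vE_0$ to a basis $(\vE_0,\vT)$ of $\ker\varphi$. As $\delta\in\ker\varphi$, it is enough to prove that $\pi^k\psi\Gamma$ takes regular values on this basis.

First, $\pi^k\psi\Gamma(\vE_0)=-\psi\zeta_i$ is regular. Next, $\varphi$ is a unit times $\det(\vE_0,\vT,\cdot)$, so Lemma~\ref{Poles} shows that $\pi^k\psi$ is a unit times $\Delta\beta(\vT)$. The relation $\varphi(\vT)=0$ says that $\omega_i(\vT)=-\zeta_i\beta(\vT)$. Therefore
\[
\Delta\beta(\vT)\,\Gamma(\vT)=\mathcal{Q}_i(\vT),
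\]
which is regular by Lemma~\ref{Poles}. We have thus obtained a linear map
\begin{equation}
\label{Map}
\mathcal{D}(\bx)\to H^0\big(\OO(3d+2a_4)\otimes\OO(\mathfrak{g})\big),\qquad\delta\mapsto\psi^2\MM_\delta,
\end{equation}
whose target has dimension at most $4d-1$.

\emph{Step 2: the kernel of \eqref{Map}.} The sections \eqref{Sections} span $\TT^+$ over $K$, so
\[
\delta=g_1\bx'+g_2\mathbf{e}+g_3\mathbf{s}\qquad(g_1,g_2,g_3\in K).
\]
Thus $\sigma_\eps$ is obtained from $\sigma$ by the substitution $t\mapsto t+\eps g_1$, followed by the action of $1+\eps g_2$. The quantity $\zeta$ has weight $1$ and depends only on the direction of $\sigma'$ modulo $\vE$. Hence $\dot\zeta=g_1\zeta'+g_2\zeta$. Since $\alpha(\vE)=1$ and $\chi(\vE)=0$, we deduce that
\[
\MM_\delta=g_1\MM(P).
\]
By Lemma~\ref{Kernel}, we have $\MM(P)\neq0$. So if $\delta$ lies in the kernel of \eqref{Map}, then $g_1=0$. The first two coordinates of $\delta$ then show that $g_2\in H^0(\OO(\mathfrak{g}))$, a space of dimension at most $d+1$. If also $g_2=0$, then $g_3$ is constant, because $\mathbf{s}$ vanishes nowhere. The kernel therefore has dimension at most $d+2$, which completes the proof.
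\end{proof}

\begin{lemma}
\label{Key}
Let $L\geq3$ and $d,m\ll L$. The number of admissible $\bx$ is at most
\[
q^{9d+O(L/(\log L)^{1/3})}.
\]
\end{lemma}

\begin{proof}
If $\bx$ is not obstructed then $\tau(\bx)=9d+4$, and Lemma~\ref{Tangent} gives the required bound.

For obstructed $\bx$ we have $0\leq a_3\leq a_2\leq a_1\leq\max d_i$, so there are $O(L^3)$ possible splitting types. Fix one and put $\varrho=\dim\operatorname{End}(\TT^+)$. Consider the system in $20$ variables
\[
\Phi(\bx)=0,\qquad\D\Phi(\bx)\mathbf{v}_l=0\quad(l=1,2,3),
\]
where the $i$-th coordinates of $\bx$ and $\mathbf{v}_l$ have degrees at most $d_i$ and $d_i-a_l$. For an admissible $\bx$ of the chosen type, the possible triples $(\mathbf{v}_l)$ form the space
\[
\operatorname{Hom}(\TT^+,\TT)=\operatorname{End}(\TT^+).
\]
This is an algebra of block triangular $3\times3$ matrices with constant diagonal blocks, so it contains $\gg q^\varrho$ automorphisms.

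Take a solution given by an automorphism. The projection of its tangent space to the $\bx$-coordinates has image $\mathcal{D}(\bx)$ and kernel $\operatorname{End}(\TT^+)$. By Lemma~\ref{Second}, this tangent space has dimension at most $\varrho+5d+1$. We apply Lemma~\ref{Tangent} and divide by the number of automorphisms. This leaves at most $q^{5d+O(L/(\log L)^{1/3})}$ obstructed $\bx$.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Count}}

We begin with the upper bound in Theorem~\ref{Count}. Let $d$ be minimal with $q^{12d}\geq X$, so that $d\ll L$ and $q^{9d}\ll X^{3/4}$. By Lemma~\ref{Good}, it suffices to count the good pairs $(A,B)$ with $\mu(E_{A,B})\leq L$. For such a pair, choose a non-torsion point $P$ of least canonical height. It is not in $pE_{A,B}(K)$, since $\hat h(pQ)=p^2\hat h(Q)$. So it gives an admissible $\bx$, and $m(P)\ll L$ by Lemma~\ref{Heights}. Summing the bound of Lemma~\ref{Key} over $m$ gives the result.

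For the lower bound, let $d$ be maximal with $q^{12d}\leq X$. Consider the triples $(A,x,y)$ of polynomials of degrees at most $4d$, $2d$, $3d$ such that $A$ is free of fourth powers, $A(0)=0$ and $x(0)=y(0)=1$. There are $\gg q^{9d}$ of them. Put $B=y^2-x^3-Ax$. Two triples with the same $(A,B)$ satisfy
\[
y_1^2-y_2^2=(x_1-x_2)(x_1^2+x_1x_2+x_2^2+A).
\]
This equation has $O(q^{9d})$ solutions with $x_1=x_2$. If $x_1\neq x_2$, then $A$ is determined by the other variables. There are then $O(q^{7d})$ solutions with $y_1^2=y_2^2$, and at most $q^{8d+o(d)}$ others by the divisor bound. By the Cauchy--Schwarz inequality and Lemma~\ref{Good}, we obtain $\gg q^{9d}$ curves $E_{A,B}\in\mathcal{F}(X)$ with $W\neq0$.

On each of these curves, $P=(x,y)$ reduces at $t=0$ to the point $(1,1)$ of the cuspidal cubic, which has order $p$. If $P$ were torsion, then $E_{A,B}(K)$ would contain a point of order $p$. This forces $j(E_{A,B})\in K^p$ (see \cite[Lecture 1, Section 7]{Ulm}), contrary to $W\neq0$. So $P$ is non-torsion. As $m(P)=0$, Lemma~\ref{Heights} gives $\hat h(P)\leq d\log q\leq L$. This proves Theorem~\ref{Count}.

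Finally, take $L=c\log X\,(\log\log X)^{1/3}$. For large $X$ we have $L\geq\log X$, and hence $L/(\log L)^{1/3}\leq c\log X$. Theorem~\ref{Count} yields
\[
\frac{\mathcal{N}(X,L)}{\#\mathcal{F}(X)}\ll X^{-1/12+O(c)}.
\]
This tends to $0$ if $c$ is small enough in terms of $q$, and Theorem~\ref{Main} follows. \qed

\end{document}
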